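# The precision cost of ruling out sign reversal in stepped-wedge cluster randomized trials with arbitrary time-varying treatment effects

Claude

*Autonomous unpublished manuscript*

## Abstract

When the treatment effect in a stepped-wedge cluster randomized trial varies over time, the usual mixed model estimators can weight some effects negatively and converge to a value of the wrong sign. An independence working correlation can remove the negative weights, but at an unbounded cost in precision. We determine how much precision must be given up when the effect may depend in any way on both exposure time and calendar time.

Under exchangeable or nested exchangeable correlation, we give in closed form the design and estimator that are most precise among all those free of negative weights. The benchmark is the best design and estimator for a constant effect. The solution needs at most 27/25 times as many clusters as the benchmark, for every number of periods and every correlation, and this bound is attained. As the number of periods grows, the worst-case factor tends to $(\tfrac12+\tfrac34\,4^{-1/3})^{-1}\approx1.028$. With Gaussian outcomes, no test under any rollout, adaptive or not, has better worst-case power.

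If the standard design must be kept, a factor of 4/3 suffices and is sharp. For a broad class of correlation structures that includes exponential decay, a factor of 1.57 suffices, and no constant below 1.5625 works throughout the class.

**Keywords:** stepped-wedge cluster randomized trial, time-varying treatment effects, negative weights, optimal design, maximin power

## 1 Introduction

A stepped-wedge cluster randomized trial (SW-CRT) randomizes the period in which each cluster moves from control to treatment. Its conventional analysis is the immediate treatment (IT) model of Hussey and Hughes [1], which has one effect shared by all treated cluster-periods. In practice the effect may change with the time since crossover (exposure time), with the date (calendar time), or with both.

Kenny et al. [2] showed that the IT estimator gives negative weight to long exposures. It can therefore indicate harm from a treatment that is never harmful. Two-way fixed effects regression has the same defect [4, 5]. Lee, Turner and Kenny [3] showed that a richer model need not help: an exposure time model can reverse the sign of a calendar time effect, and vice versa. They observed that the negative weights disappeared under an independence working correlation, which can be inefficient. They left open how to analyze a trial whose effect structure is unknown, as well as the cases of effects varying on both scales and of decaying correlation.

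Previous work mostly fixes either the estimand or the effect structure. For a given design and a chosen estimand, there are estimators that are robust to effect heterogeneity [6–9]. Targeting the exposure time-averaged effect commonly multiplies the sample size by 1.5 to 3 [10]. That cost can be reduced by a parallel design with baseline [11], or by the wait-list designs that Halkiewicz and Alexeev [12] optimize numerically. Optimal rollouts are known for a constant effect [13, 14] and have been studied for finitely many lagged effects [15].

A separate literature chooses the averaging weights themselves to make estimation precise [16, 17], or minimizes worst-case error over nonnegative weights in a given design [18]. We adopt this idea and apply it to the design and the analysis together. To our knowledge, the least possible cost of excluding negative weights from a staggered trial has not been determined.

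In this article we determine that cost. Section 2 defines the effects and estimands, and Section 3 defines the estimators and the benchmark. Section 4 gives a general minimax characterization, the exact solution under exchangeable correlation, its sharp efficiency bounds, and results for the standard design and for other correlation structures. Section 5 works through an example, and Section 6 concludes. Proofs are in the Appendices.

## 2 Time-varying treatment effects and estimands

A trial observes $n$ clusters in periods $j=1,\dots,J$. A cluster in sequence $q\in\{0,\dots,J\}$ is treated in the periods $j>q$, so its treatment vector $x_q$ has entries $1\{j>q\}$. Sequence $J$ is a wait-list, which can be treated after follow-up. The vector of cluster-period means of cluster $i$ is

$$Y_i=\phi+\tau_{q_i}+\epsilon_i,\qquad \tau_{qj}=0\ \text{ for } j\le q. \tag{1}$$

The period effects $\phi\in\mathbb R^J$ are unrestricted. The errors $\epsilon_i$ are independent, with mean zero and positive definite covariance $V$.

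We place no restriction on the effects $\tau_{qj}$ for $j>q$. The three structures in [3] are the special cases $\tau_{qj}=\theta$, $\tau_{qj}=\delta_{j-q}$ and $\tau_{qj}=\xi_j$.

Our estimands are averages of the $\tau_{qj}$ with known nonnegative weights summing to one. Such an average equals $\theta$ when the effect is constant. Whatever the true structure, it lies between the smallest and the largest effect.

A design is a probability vector $p=(p_0,\dots,p_J)$ of allocation shares. The *standard design* has $p_1=\dots=p_{J-1}=1/(J-1)$. As usual in optimal design, we treat the numbers $np_q$ as integers. Rounding them up adds at most $J+1$ clusters and does not increase the variance of any estimator of the form (2) below.

## 3 Analytic models

Let $\bar Y_q$ be the average of $Y_i$ in sequence $q$. Consider estimators

$$\hat\theta=\frac{\sum_qp_q\,w_q'\bar Y_q}{\sum_qp_q\,w_q'x_q},\qquad\text{where }\sum_qp_qw_q=0\ \text{ and }\ \sum_qp_qw_q'x_q>0. \tag{2}$$

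The balance condition $\sum_qp_qw_q=0$ removes the period effects. The weight of $\tau_{qj}$ in $E\hat\theta$ is then proportional to $p_qw_{qj}$.

We call $(p,w)$ **sign-preserving** if $w_{qj}\ge0$ whenever $j>q$ and $p_q>0$. This is exactly the condition for $E\hat\theta\ge0$ whenever all effects are nonnegative. It does not involve $V$.

The *precision* of $(p,w)$ is

$$\frac1{n\operatorname{Var}\hat\theta}=\frac{\big(\sum_qp_qw_q'x_q\big)^2}{\sum_qp_qw_q'Vw_q}.$$

Let $P_+$ be the largest precision of a sign-preserving pair.

Without the sign constraint, the best weights are those of the generalized least squares IT estimator. Its precision is $\sum_qp_q\|x_q-\bar x\|^2$, where $\|v\|^2=v'V^{-1}v$ and $\bar x=\sum_qp_qx_q$. Let $P_{IT}$ be the maximum of this quantity over designs. Then $P_{IT}/P_+$ is the factor by which protection against sign reversal increases the number of clusters.

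With equal cluster-period sizes, the exchangeable and nested exchangeable models both give, after rescaling the outcome,

$$V=\mathbb I+\mathbf 1\mathbf 1'/\lambda,\qquad \lambda=(1-\gamma)/\gamma. \tag{3}$$

Here $\gamma\in(0,1)$ is the correlation between two means from the same cluster. Write

$$u_j=\lambda+j,\qquad N=u_J,\qquad g(x)=x^3-x.$$

In this notation, the known optimum for a constant effect [13, 14] is

$$P_{IT}=\frac1{4N^2}\sum_{j=1}^Ju_{j-1}u_j=\frac{g(N)-g(\lambda)}{12N^2}. \tag{4}$$

To check this, take $p_0=p_J=(\lambda+1)/(2N)$ and $p_q=1/N$ otherwise. Since $V^{-1}=\mathbb I-\mathbf 1\mathbf 1'/N$, every $x_q$ is at squared distance (4) from this design's mean $\bar x$. No design can have a larger mean squared distance from its own mean.

## 4 Precision of sign-preserving designs and estimators

### 4.1 Optimality among all rollouts and analyses

The first result shows that $P_+$ is a limit for all methods, and not only for linear estimators in fixed designs. Its convex duality argument is standard in testing [19, 20] and in optimal design [21].

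Let $C_q$ be the set of vectors $\tau\in\mathbb R^J$ with $\tau_j=0$ for $j\le q$ and $\tau_j\ge1$ for $j>q$. An *adaptive rollout* may base each crossover decision on all outcomes observed so far and on external randomization.

**Theorem 1.** *Let $V$ be any positive definite matrix.*

*(a) The precision $P_+$ is attained, and*
$$P_+=\min_{b\in\mathbb R^J}\ \max_q\ \min_{\tau\in C_q}\|\tau-b\|^2 .$$

*(b) Suppose the errors are Gaussian and $V$ is known. The one-sided $z$-test based on an optimal pair has level $\alpha$ when all effects are at most $0$. When all effects are at least $\delta>0$, its power is at least*
$$\Phi\big(\delta\sqrt{nP_+}-z_{1-\alpha}\big).$$
*No level-$\alpha$ test of $\tau=0$, under any adaptive rollout, guarantees greater power against these alternatives.*

*(c) With Gaussian errors, consider any adaptive rollout and any estimator whose expectation always lies between the smallest and largest effect. Its variance at $\phi=0$, $\tau=0$ is at least $1/(nP_+)$.*

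See Appendix A for the proof.

### 4.2 The optimal trial under exchangeable correlation

Assume (3). Let $\mathcal R$ consist of those numbers $N,N-1,N-2,\dots$ that are at least $(N-1)/2$. For $u>0$ define

$$X(u)=\min_{\rho\in\mathcal R}\Big\{\frac u\rho+\frac{\rho}{2N}\Big\},\qquad f(u)=\min_{\rho\in\mathcal R}\Big\{\frac N\rho-\frac{g(N)-g(\rho)}{12Nu^2}\Big\}.$$

The function $f$ is nondecreasing and at most $1$. It equals $1$ exactly when $u\ge(N-1)/2$.

Put $\eta_j=\int_{u_{j-1}}^{u_j}f(u)\,du$. Since $\eta_J=1$, there is a smallest $k\ge0$ with $\eta_{k+1}>0$. Define

$$\beta_j=X(u_k)-\frac{u_kf(u_k)}{2N}\quad(0\le j\le k),\qquad \beta_j=\int_{u_{j-1}}^{u_j}X(u)\,du\quad(j>k).$$

All of these integrals are elementary. We write $x_+=\max(x,0)$.

**Theorem 2.** *Under (3), for every $J\ge1$ and $\lambda>0$,*

$$P_+=\frac1{4N^2}\sum_{j=1}^Ju_{j-1}u_j\,(\eta_j)_+^2. \tag{5}$$

*An optimal pair uses only the sequences $q\ge k$. Its weights are*

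$$w_{qj}=\begin{cases}X(u_q)-\beta_j-\tfrac12,& j\le q,\\[2pt] \big(X(u_q)-\beta_j+\tfrac12\big)_+,& j>q.\end{cases} \tag{6}$$

*Its allocation shares are nonnegative and are given by*

$$p_t=(\beta_{t+1}-\beta_t)\Big(1-\sum_{k\le q<t}p_q\Big)+\sum_{k\le q<t}p_q\,(w_{qt}-w_{q,t+1}),\qquad k\le t<J, \tag{7}$$

*with $p_J=1-\sum_{q<J}p_q$.*

Appendix B contains the proof. The optimal trial has $k$ baseline periods, then a staggered rollout, with a wait-list retained to the end. The treated cells with the longest exposures, where negative weights would otherwise arise, receive weight zero.

### 4.3 The cost of sign preservation under exchangeable correlation

By (4) and (5), the efficiency $P_+/P_{IT}$ is a weighted average of the numbers $(\eta_j)_+^2$. It is always close to one.

**Theorem 3.** *Assume (3).*

*(a) $P_+=P_{IT}$ if and only if $\gamma\le1/J$.*

*(b) For every $J$ and $\gamma$,*
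$$P_{IT}/P_+\le27/25,$$
*with equality only at $J=2$, $\gamma=5/6$.*

*(c) As $J\to\infty$,*
$$\inf_\gamma\frac{P_+}{P_{IT}}\longrightarrow\frac12+\frac34\,4^{-1/3}=0.97247\ldots$$
*For each fixed $\gamma$, the ratio $P_+/P_{IT}$ has the same limit.*

The proof is in Appendix C. Combined with Theorem 1, the result has a direct reading. Take the best trial powered for a constant effect $\delta$. With at most 8% more clusters, the same power can be guaranteed against every pattern of effects that are at least $\delta$. In long trials the increase is about 2.8%.

### 4.4 The standard design

Let $Q=J-1\ge2$ and $v=(Q^2-1)/12$. In the standard design, the IT estimator has precision $2v/Q-v/N$. The IT estimator with an independence working correlation is sign-preserving, but its precision is

$$\frac{(2v/Q)^2}{2v/Q+v/\lambda},$$

which tends to zero as $\gamma\to1$. This loss can be avoided without changing the design.

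**Theorem 4.** *Assume (3), and put $\bar u=\lambda+(Q+1)/2$. In the standard design, the weights*

$$w_{qj}=\frac{u_q\,(J-j)}{Q\,\bar u}-1\{j\le q\}$$

*are sign-preserving. The resulting estimator has less than $4/3$ times the variance of the IT estimator in the same design, for every $J\ge3$ and every $\gamma$. No sign-preserving estimator can lower the constant $4/3$ when $J=3$.*

The proof is in Appendix D. It also shows how to handle the requirement that all clusters be untreated in period 1 and treated in period $J$. The optimal sign-preserving trial of that kind is obtained by applying Theorem 2 to the middle $J-2$ periods, with $\lambda+1$ in place of $\lambda$.

### 4.5 Other correlation structures

We now replace (3) by the following condition.

**(M)** The matrix $V^{-1}$ has nonpositive off-diagonal entries and nonnegative row sums.

Condition (M) holds for exponential decay [22]. It is preserved when we add a random intercept, or independent noise whose variance may differ between periods (Appendix E).

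**Theorem 5.** *(a) Under (M), $P_{IT}/P_+\le1.57$ for every $J$. This bound is achieved by an explicit design and a weighted average of differences-in-differences that use only untreated clusters as controls.*

*(b) The supremum of $P_{IT}/P_+$ under (M) is at least $25/16=1.5625$.*

*(c) Without (M), the ratio is unbounded, even for $J=2$ and positive correlation.*

Appendix E gives the construction and the proof.

## 5 Numerical illustration

We evaluate the formulas at the parameters of the simulation study in [3], namely $J=10$ and $\gamma=10/13$, so that $\lambda=0.3$. Here $k=2$, and the optimal shares are

$$(p_2,\dots,p_{10})=(0.105,\ 0.122,\ 0.107,\ 0.098,\ 0.097,\ 0.088,\ 0.080,\ 0.071,\ 0.232).$$

| Design and estimator | Sign-preserving | Precision | Relative number of clusters |
|---|---|---|---|
| Standard design, IT | no | 0.834 | 1.00 |
| IT-optimal design, IT | no | 0.850 | 0.98 |
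| Standard design, independence | yes | 0.093 | 9.01 |
| Best parallel design with baseline | yes | 0.643 | 1.30 |
| Standard design, Theorem 4 | yes | 0.643 | 1.30 |
| Theorem 2 | yes | 0.828 | 1.01 |

The optimal estimator weights exposure times 1 to 5 by $0.414$, $0.289$, $0.181$, $0.092$ and $0.023$, and later exposure times by zero.

For the delayed effect curve $(0,0,0.5,1,2,4,6,6,6)$ used in [3], the IT estimator in the standard design has expectation $-1.11$. The estimator of Theorem 2 has expectation $0.23$. It has the correct sign, but it is far below the exposure time average of $2.83$.

## 6 Discussion

Negative weights contribute little to the precision that a stepped-wedge trial can attain under exchangeable correlation. Once the design is adapted, they can be eliminated for all effect structures at once, at a cost of a few percent in sample size. No choice between the two time scales is needed. The weights can be written into the analysis plan, and computing them from a wrong value of $\gamma$ affects precision but not sign preservation.

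### 6.1 Limitations

The estimand is a weighted average selected for precision. In general it is neither the exposure time-averaged nor the calendar time-averaged effect. As Section 5 shows, it emphasizes short exposures, so a trial aimed at a long-delayed effect should target that effect directly.

In the standard design, some change of estimand is unavoidable. Balance forces a sign-preserving estimator to give zero weight to the last period, and this is the only period containing the longest exposure (see also [7, 12]).

The precision comparisons assume an identity link, complete follow-up, and a known covariance shared by all clusters. Theorem 5 locates the best constant only within the interval $[1.5625,1.57]$.

### 6.2 Conclusions

When the time course of an effect is unknown, a trial need not choose between a risk of sign reversal and a large loss of precision. Theorem 2 gives the most precise trial that excludes reversal, and Theorem 1 shows that more elaborate rollouts or analyses cannot improve its guarantee.

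## A Appendix: Proof of Theorem 1

**Part (a).** Suppose that $b$ and $\tau_q^*\in C_q$ satisfy $\|\tau_q^*-b\|^2\le P$ for all $q$. For any sign-preserving pair, nonnegativity, balance and the Cauchy–Schwarz inequality give

$$\sum_qp_qw_q'x_q\le\sum_qp_qw_q'\tau_q^*=\sum_qp_qw_q'(\tau_q^*-b)\le\Big(P\sum_qp_qw_q'Vw_q\Big)^{1/2}.$$

Hence $P_+\le P$.

For the converse, let $h_q(b)$ be the squared distance from $b$ to $C_q$, and let $\tau_q^*$ be the nearest point. Then $h_q$ is convex and differentiable, with gradient $-2w_q$, where $w_q=V^{-1}(\tau_q^*-b)$.

Since $h_J(b)=\|b\|^2$, the function $\max_qh_q$ attains its minimum $P$. This minimum is positive because $0\notin C_{J-1}$. At a minimizer there is a probability vector $p$, supported on $\{q:h_q(b)=P\}$, such that $\sum_qp_qw_q=0$.

The optimality conditions for the nearest point are $w_{qj}\ge0$ and $w_{qj}(\tau^*_{qj}-1)=0$ for $j>q$. Therefore

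$$\sum_qp_qw_q'x_q=\sum_qp_qw_q'(\tau_q^*-b)=\sum_qp_qw_q'Vw_q=P.$$

This pair is sign-preserving and has precision $P$.

**Parts (b) and (c).** The optimal $\hat\theta$ is normal with variance $1/(nP_+)$, and its mean is a convex combination of effects. This gives the stated level and power.

For the bounds, take $b$ and $\tau^*$ from part (a). Compare the null point $\phi=0$, $\tau=0$ with the alternative $\phi=-\delta b$, $\tau_q=\delta\tau_q^*$. Write $V^{-1}=L'L$ with $L$ lower triangular, and set

$$\zeta_{ij}=(LY_i)_j,\qquad d_{ij}=\big(L(\tau^*_{q_i}-b)\big)_j .$$

The number $d_{ij}$ is determined before $Y_{ij}$ is observed. Indeed, either $q_i$ is already known, or the first $j$ entries of $\tau_{q_i}^*$ vanish. Given the past, $\zeta_{ij}$ is $N(0,1)$ under the null and $N(\delta d_{ij},1)$ under the alternative. Moreover $\sum d_{ij}^2\le nP_+$ on every sample path.

Append one further observation $\zeta_0$ of the same form, with $d_0=(nP_+-\sum d_{ij}^2)^{1/2}$. Any procedure is free to ignore it. With $S=d_0\zeta_0+\sum d_{ij}\zeta_{ij}$, the likelihood ratio is

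$$\exp\big(\delta S-\delta^2nP_+/2\big).$$

Successive conditioning shows that this has null expectation one for every real $\delta$. So $S\sim N(0,nP_+)$ under the null, and $S\sim N(\delta nP_+,nP_+)$ under the alternative. The Neyman–Pearson lemma now gives (b).

An estimator as in (c) has mean $0$ under the null and mean at least $\delta$ under the alternative. The null variance of the likelihood ratio is $e^{\delta^2nP_+}-1$. By Cauchy–Schwarz, the null variance of the estimator is at least $\delta^2/(e^{\delta^2nP_+}-1)$. Let $\delta\downarrow0$. $\square$

## B Appendix: Proof of Theorem 2

We exhibit vectors $b$ and $\tau_q^*$ that bound $P_+$ from above, and then a design that attains the bound.

### B.1 Preliminaries

Put

$$G(u)=\frac{u^2f(u)}{2N}=\min_{\rho\in\mathcal R}\Big\{\frac{u^2}{2\rho}-\frac{g(N)-g(\rho)}{24N^2}\Big\}.$$

In the minima defining $X$ and $G$, the term for $\rho$ minus the term for $\rho+1$ has the sign of $2Nu-\rho(\rho+1)$. Apart from finitely many values of $u$, which we disregard, the two minima therefore have the same unique minimizer $\rho=\rho(u)$. With $\rho_0=\min\mathcal R$,

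$$2Nu<\rho(\rho+1)\ \text{ if }\rho<N,\qquad 2Nu>\rho(\rho-1)\ \text{ if }\rho>\rho_0. \tag{8}$$

In particular, $\rho(u)>u$ for $u<N$. Also $\rho(u)=N$ exactly when $u>(N-1)/2$.

We have $X'=1/\rho$ and $G'=u/\rho$. Hence $M(u)=X(u)-G(u)/u$ satisfies

$$(uM)'=X,\qquad M'=\frac f{2N},\qquad X(N)=\tfrac32,\qquad M(N)=1. \tag{9}$$

**Lemma 1.** *We have $2Nu_k\ge\rho_0(\rho_0-1)$.*

*Proof.* Put $a=u_k$ and suppose that $2Na<\rho_0(\rho_0-1)$. Then $a<\rho_0-1$, so $\rho_0\ge a+2$ because $\rho_0-a$ is an integer. Minimality of $\rho_0$ gives $\rho_0<(N+1)/2$.

Using $\rho_0$ in the definition of $f$, we get

$$\eta_{k+1}\le\frac N{\rho_0}-\frac{g(N)-g(\rho_0)}{12Na(a+1)}.$$

Now

$$12N^2a(a+1)<3N\rho_0(N-1)(a+1),\qquad g(N)-g(\rho_0)>\tfrac18(N^2-1)(7N-3).$$

We therefore reach the contradiction $\eta_{k+1}\le0$ as soon as

$$24N(a+1)\le7N^2+4N-3. \tag{10}$$

Since $a<(N^2-1)/(8N)$, inequality (10) holds when $N\ge5$.

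If $N<5$, then $a+2\le\rho_0<3$. This forces $a=\lambda<1$ and $\rho_0=\lambda+2$. From $N>2\rho_0-1$ we then get $N=4+\lambda$. The supposition now reads $\lambda^2+5\lambda<2$, so $\lambda<2/5$. Inequality (10) reads $17\lambda\le8-3/N$, which holds. $\square$

**Lemma 2.** *Let $\lambda<u<N$ and $j>k$.*

*(i) If $u_j>\rho(u)$, then $\beta_j>X(u)+\frac12$.*

*(ii) If $u_j\le\rho(u)$ and $u>u_k$, then $\beta_j<X(u)+\frac12$.*

*Proof.* We have $X(v)\le v/N+\frac12$, with equality for $v\ge(N-1)/2$. Thus

$$\beta_j\le\frac{u_j-\frac12}N+\frac12,$$

with equality if $u_{j-1}\ge(N-1)/2$. Also $NX(u)=Nu/\rho+\rho/2$.

In case (i), $u_{j-1}\ge\rho\ge(N-1)/2$, so equality holds. By (8), $NX(u)<\rho+\frac12\le u_j-\frac12$.

In case (ii), (8) and Lemma 1 give $NX(u)>\rho-\frac12\ge u_j-\frac12$. $\square$

### B.2 Moving the crossover time continuously

Identify period $j$ with the interval $(u_{j-1},u_j]$, and add an artificial period $0$ equal to $(0,\lambda]$. Let $\beta(v)$ be the step function with value $\beta_j$ on period $j$.

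Note that $\beta_j=M(u_k)$ for $j\le k$. By (9), the mean of $\beta$ over $(0,u_j]$ is $M(u_j)$ for every $j\ge k$. Consequently

$$\beta_j-M(u_{j-1})=u_j\{M(u_j)-M(u_{j-1})\}=\frac{u_j\eta_j}{2N}\qquad(j>k). \tag{11}$$

This gives $\beta_{k+1}>\beta_k$. Since $X$ is increasing, $\beta$ is nondecreasing.

For $u\in[\lambda,N]$ and $v\in(0,N]$, define

$$W_u(v)=X(u)-\beta(v)-\tfrac12+1\{v>u\},$$

and replace this value by its positive part when $v>\max(u,u_k)$. For $q\ge k$, the function $W_{u_q}$ equals the weight $w_{qj}$ of (6) on period $j$. We use (6) for $j=0$ as well. Put

$$A(u)=\int_0^NW_u(v)\,dv,\qquad H(u)=\int_0^NW_u(v)^2\,dv.$$

Both functions are Lipschitz.

*The range $u>u_k$.* By Lemma 2, truncation occurs exactly on $(\rho(u),N]$. The period containing $u$ is not truncated, because $u<\rho(u)$. Thus, almost everywhere,

$$A'=X'\rho-1=0,\qquad H'=2X'A+2\{\beta(u)-X(u)\}. \tag{12}$$

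By (9), $A(N)=N\{X(N)-\frac12-M(N)\}=0$. So $A$ vanishes on $[u_k,N]$. By the definition of $\beta_j$, the derivative $H'$ then integrates to zero over each period $j>k$. Hence

$$A(u_q)=0,\qquad H(u_q)=H(N)=:P\qquad(q\ge k). \tag{13}$$

Now $P=\int_0^N(\beta-M(N))^2$ is the sum of squares of $\beta$ about its mean. Over $(0,u_k]$ the corresponding sum of squares is zero. Appending period $j>k$ increases it by

$$\frac{u_{j-1}}{u_j}\{\beta_j-M(u_{j-1})\}^2.$$

By (11), $P$ equals the right side of (5).

*The range $\lambda<u<u_k$.* Here $k\ge1$ and $\eta_k\le0$. So $u_{k-1}<(N-1)/2$, and therefore $u_k\le\rho_0$.

By Lemma 2(i), the untruncated set lies in $(0,\rho(u)]$. Hence $A'\le0$, and so $A(u)\ge A(u_k)=0$. The formula for $H'$ in (12) still holds, and it gives $H'\ge2\{M(u_k)-X(u)\}$. Integrating and using (9), we obtain for $q<k$

$$P-H(u_q)\ge2u_q\{M(u_q)-M(u_k)\}=-\frac{u_q}N\sum_{q<j\le k}\eta_j\ge0. \tag{14}$$

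### B.3 The upper bound

Let $W_{qj}$ be the value of $W_{u_q}$ on period $j$, for any $q\in\{0,\dots,J\}$. Set

$$b_j=\beta_j-\beta_0,\qquad \tau_{qj}^*=W_{qj}-\big(X(u_q)-\beta_j-\tfrac12\big).$$

Then $\tau_q^*\in C_q$ and $\tau_{qj}^*-b_j=W_{qj}-W_{q0}$.

Under (3), $\|v\|^2=\min_a\{\lambda a^2+\sum_j(v_j+a)^2\}$. Take $a=W_{q0}$. By (13) and (14),

$$\|\tau_q^*-b\|^2\le H(u_q)\le P\qquad\text{for all }q.$$

Theorem 1(a) gives $P_+\le P$.

### B.4 Attainment

For $q,t\in\{k,\dots,J\}$, define

$$\Pi_{qt}=1\{t=q\}+w_{qt}-w_{q,t+1},\qquad\text{with }w_{q,J+1}=0.$$

All of these entries are nonnegative.

- If $t\le q$ and $t<J$, then $\Pi_{qt}=\beta_{t+1}-\beta_t$. For $t=q$ this uses $\beta_{q+1}\le X(u_q)+\frac12$, which follows from Lemma 2(ii) as $u\downarrow u_q$.
- If $t>q$, then $\Pi_{qt}\ge0$ because the treated weights are nonnegative and nonincreasing in $t$.
- Finally, $\Pi_{JJ}=X(N)-\beta_J+\frac12>0$.

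Summation by parts and (13) give

$$\sum_t\Pi_{qt}u_t=u_q+A(u_q)=u_q.$$

So $(\Pi_{qt}u_t/u_q)$ is a stochastic matrix. Divide a stationary distribution of it coordinatewise by $u_q$ and renormalize. The result is a probability vector $p$ with $p_t=\sum_qp_q\Pi_{qt}$ for all $t$.

For $t<J$, these equations are (7). They also say that $\sum_qp_q(w_{qt}-w_{q,t+1})=0$ for $k\le t\le J$. Working backwards from $t=J$ gives balance in periods $k,\dots,J$. Periods $0,\dots,k$ have identical weights, so balance holds in every period. The pair is therefore sign-preserving.

Since $A(u_q)=0$, we have $\sum_{j\ge1}w_{qj}=-\lambda w_{q0}$. Hence $w_q'Vw_q=H(u_q)=P$. The definition of $W$ also gives

$$P=H(u_q)=w_q'x_q+\{X(u_q)-\tfrac12\}A(u_q)-\int_0^NW_{u_q}\beta .$$

On averaging over $p$, the last two terms vanish by (13) and balance. Thus $\sum_qp_qw_q'x_q=P$, and the precision is $P$. $\square$

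## C Appendix: Proof of Theorem 3

The efficiency is the average of the nondecreasing sequence $(\eta_j)_+^2$ with weights $u_{j-1}u_j$. It equals one exactly when $\lambda\ge(N-1)/2$, that is, when $\gamma\le1/J$. This proves (a) and settles the case $J=1$.

If $\lambda>1$, replace $(J,\lambda)$ by $(J+1,\lambda-1)$. This leaves $N$ and $f$ unchanged and adds a smallest term to the average, so it cannot increase the efficiency. We may therefore assume $0<\lambda\le1$.

### C.1 The uniform bound

Write the efficiency as $1-L/D$, where

$$D=\sum_ju_{j-1}u_j=\frac{g(N)-g(\lambda)}3,\qquad L=\sum_ju_{j-1}u_j\{1-(\eta_j)_+^2\}.$$

We must show that $L\le2D/27$. The function

$$\Psi(u)=u^2\{1-f(u)\}=\max_{\rho\in\mathcal R}\Big\{\frac{g(N)-g(\rho)}{12N}-u^2\Big(\frac N\rho-1\Big)\Big\}$$

is nonincreasing and vanishes for $u\ge(N-1)/2$.

For $u\le N/2$, put $x=(2u/N)^{1/2}$. We use $g(N)-g(\rho)\le N^3-\rho^3$, together with the arithmetic–geometric mean inequality

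$$\frac{Nu^2}\rho+\frac{\rho^3}{12N}\ge\frac{N^2x^3}3.$$

These give

$$\Psi(u)\le\frac{N^2}{12}(1-x)^2(3x^2+2x+1)\le\frac{N^2}8(1-x^2)^2=\frac12\Big(\frac N2-u\Big)^2.$$

Consider the period $(a,a+1]$, with integral $\eta$. We have $1-\eta_+^2\le2(1-\eta)$ and

$$a(a+1)(1-\eta)=a(a+1)\int_a^{a+1}\frac{\Psi(u)}{u^2}\,du\le\Psi(a).$$

The contribution of this period to $L$ is therefore at most

$$\min\{a(a+1),\,2\Psi(a)\}\le\min\{a(a+1),\,(N/2-a)_+^2\}. \tag{15}$$

*Case $J\ge5$.* Put $m=(N+1)/4$ and $t(y)=(m-|y|)_+^2$. The bound (15) is at most $t(a+\frac12-m)$. For the first period, where $a+\frac12\le m$, it is smaller than this by at least $\frac14$.

The positive part of the measure $t''$ has mass $4m$, and the error kernel of the unit trapezoidal rule lies in $[0,\frac18]$. So the sum of $t$ over any translate of the integers is at most $2m^3/3+m/2$. Hence

$$L\le\frac{(N+1)^3}{96}+\frac{N+1}8-\frac14<\frac2{81}(N^3-N)\le\frac{2D}{27}.$$

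The strict inequality holds at $N=5$, where it reads $11/4<80/27$. For $N\ge5$ the gap is increasing, since its derivative is

$$\tfrac2{81}(3N^2-1)-\tfrac1{32}(N+1)^2-\tfrac18>0.$$

*Case $J=4$.* By (15),

$$L\le\lambda(1+\lambda)+(1-\lambda/2)^2=1+\tfrac54\lambda^2.$$

On $(0,1]$ this is less than $2D/27$, where $D=4\lambda^2+16\lambda+20$.

*Case $J=3$.* Only the first period contributes, and $D=3\lambda^2+9\lambda+8$. If $\lambda\le\frac23$, then $L\le\lambda(1+\lambda)<2D/27$.

If $\lambda\ge\frac23$, then (8) gives $\rho(\lambda)\ge2+\lambda$. So

$$\Psi(\lambda)=\Big(\frac{2+\lambda}4-\frac{\lambda^2}{2+\lambda}\Big)_+.$$

This is decreasing on $[\frac23,1]$ and equals $\frac12$ at $\lambda=\frac23$. Hence $L\le1<92/81\le2D/27$.

*Case $J=2$.* Here $D=2(1+\lambda)^2$ and $\eta_2=1$. Direct integration gives

$$1-\eta_1=\frac{(1-\lambda)^2}{4\lambda(1+\lambda)}.$$

If $\eta_1\le0$, then $\lambda<1/6$ and $L/D=\lambda/\{2(1+\lambda)\}<1/14<2/27$. Otherwise, with $z=(1-\lambda)/(1+\lambda)$,

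$$\frac LD=\frac{z^2}4-\frac{z^4}{16(1-z)}.$$

The derivative of this expression is

$$\frac{z(2-3z)(4-2z-z^2)}{16(1-z)^2}.$$

So the maximum is $2/27$, attained only at $z=2/3$, that is, at $\lambda=1/5$.

The only other pair that reduces to $(J,\lambda)=(2,1/5)$ has $J=1$, where the efficiency is one. This proves (b).

### C.2 The limit

Let $J\to\infty$ with $\lambda$ bounded. Uniformly for $v$ in compact subsets of $(0,1]$,

$$f(Nv)\to f_\infty(v)=\min_{1/2\le y\le1}\Big\{\frac1y-\frac{1-y^3}{12v^2}\Big\}.$$

For $v\ge\frac12$, the limit is $1$. For $\frac18\le v\le\frac12$, it is $(4x^3-1)/(3x^4)$ with $x=\sqrt{2v}$. Since $f_\infty$ is nondecreasing, it is positive exactly when $x>c:=4^{-1/3}$.

The terms $(\eta_j)_+^2$ lie in $[0,1]$. The efficiency therefore converges, uniformly for bounded $\lambda$, to

$$3\int_0^1v^2(f_\infty)_+^2\,dv=\frac78+\frac1{12}\int_c^1\frac{(4x^3-1)^2}{x^3}\,dx=\frac12+\frac{3c}4.$$

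The reduction to $\lambda\le1$ only increases $J$. Hence the infimum over all $\lambda$ has the same limit. $\square$

## D Appendix: Proof of Theorem 4

Balance follows from $\sum_qu_q=Q\bar u$, and the treated weights are visibly nonnegative.

Let $Z_{qj}=u_q(J-j)/(Q\bar u)$ for $j\ge1$. On the artificial period of length $\lambda$, let $Z_{q0}=u_q/\bar u$ and $w_{q0}=Z_{q0}-1$. Then

$$\lambda Z_{q0}+\sum_{j\ge1}Z_{qj}=u_q,\qquad\text{so}\qquad w_q'Vw_q=\lambda w_{q0}^2+\sum_{j\ge1}w_{qj}^2.$$

Put $a=(Q+2)/4$. Summing polynomials in $q$ and $j$ gives

$$S:=\sum_qw_q'x_q=\frac{2v(\lambda+a)}{\bar u},\qquad \sum_q\Big(\lambda Z_{q0}^2+\sum_{j\ge1}Z_{qj}^2\Big)=\Big(1+\frac v{\bar u^2}\Big)(Q\bar u-2v).$$

The control cells, including the artificial ones, have total length $Q\bar u$ and total $Z$-mass $Q\bar u-S$. Therefore

$$\sum_qw_q'Vw_q=\Big(1+\frac v{\bar u^2}\Big)(Q\bar u-2v)-2(Q\bar u-S)+Q\bar u=2v\Big(1-\frac v{\bar u^2}\Big).$$

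The precision is $2v(\lambda+a)^2/\{Q(\bar u^2-v)\}$, while that of the IT estimator is $2v(\lambda+2a)/(QN)$. Their ratio exceeds $3/4$ because

$$4(\lambda+a)^2N-3(\bar u^2-v)(\lambda+2a)=\lambda^3+(Q+1+2a)\lambda^2+4a^2\lambda>0.$$

For sharpness, consider any design with $p_0=p_J=0$. Balance and nonnegativity force all weights in period $J$ to vanish. Given the remaining weights, the variance is minimized by

$$w_{q1}=-\frac1{\lambda+1}\sum_{j>1}w_{qj},$$

and this choice is automatically balanced. What remains is model (3) on $J-2$ periods, with parameter $\lambda+1$.

For $J=3$, Theorem 2 then gives the optimal precision $(\lambda+1)/\{4(\lambda+2)\}$. The IT estimator has precision $(\lambda+2)/\{4(\lambda+3)\}$. The ratio tends to $3/4$ as $\lambda\downarrow0$. $\square$

## E Appendix: Proof of Theorem 5

### E.1 Covariances satisfying (M)

Write $\Omega=V^{-1}$. If $V_{sj}=r^{|s-j|}$ with $0\le r<1$, the usual tridiagonal inverse satisfies (M).

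Suppose $V$ satisfies (M), and let $\Delta$ be a positive diagonal matrix. The matrix $B=(\Omega+\Delta^{-1})^{-1}$ is entrywise nonnegative, being the inverse of a positive definite matrix with nonpositive off-diagonal entries. The identities

$$(V+\Delta)^{-1}=\Delta^{-1}-\Delta^{-1}B\Delta^{-1},\qquad (V+\Delta)^{-1}\mathbf 1=\Delta^{-1}B\,\Omega\mathbf 1$$

show that $V+\Delta$ satisfies (M). The Sherman–Morrison formula and $\Omega\mathbf 1\ge0$ show the same for $V+c\mathbf 1\mathbf 1'$ with $c\ge0$.

### E.2 An elementary inequality

Define the increasing function

$$y(v)=0.57+v-\tfrac12(0.43-v)_+^2\qquad(0\le v\le1).$$

It satisfies $y(0)>0.47$, $y(0.43)=1$ and $y(1)=1.57$.

**Lemma 3.** *If $0\le v\le v+m\le1$, then*
$$y(v)\Big(1-\frac{y(v)}{y(v+m)}\Big)\ge m(1-m).$$

*Proof.* Assume $m>0$. Write $y=y(v)$ and $y(v+m)=y+m+\Gamma$, where $\Gamma\ge0$. The claim is equivalent to

$$\Gamma\,(y-m+m^2)\ge m^2(1-y-m).$$

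The left side is nonnegative because $y>\frac14$, so we may assume $m<1-y$. Then $z=0.43-v$ is positive, and $1-y=z+z^2/2$.

If $m\ge z$, then $\Gamma=z^2/2$. The left side minus the right side equals

$$\tfrac12z^2(y-m)+m^2(m-z)\ge\tfrac12z^2\{y-z+(m-z)\}\ge0.$$

If $m<z$, then $\Gamma=m(2z-m)/2$. With $s=z-m$, the difference multiplied by $2/m$ equals

$$s^3+(3-z)s^2+(1-3z-\tfrac12z^2)s+z(1-2z-\tfrac12z^2).$$

For $z\le0.3$, all coefficients are nonnegative. For $0.3\le z\le0.43$, the expression is at least

$$2.57s^2-0.383s+0.02.$$

Here the constant term is concave in $z$, so it suffices to check it at the two endpoints. This quadratic has negative discriminant and is therefore positive. $\square$

### E.3 The construction

Under (M), with the convention $v_0=0$,

$$\|v\|^2=\sum_{0\le s<j\le J}c_{sj}(v_j-v_s)^2,$$

where $c_{0j}=(\Omega\mathbf 1)_j\ge0$ and $c_{sj}=-\Omega_{sj}\ge0$ for $s\ge1$.

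Take an IT-optimal design $p$. Let $S_j=\sum_{q\ge j}p_q$ be its untreated share in period $j$, and let $m_{sj}=S_s-S_j$. Since $x_{qj}-x_{qs}=1\{s\le q<j\}$,

$$P_{IT}=\sum_{s<j}c_{sj}\,m_{sj}(1-m_{sj}).$$

Define a new design $\tilde p$ by its untreated shares $\tilde S_j=y(S_j)/1.57$, noting that $\tilde S_0=1$. Put $\tilde m_{sj}=\tilde S_s-\tilde S_j$. Let $e_j$ be the coordinate vectors, with $e_0=0$, and set

$$w_q=\sum_{s<j}c_{sj}\,z_{qsj}\,(e_j-e_s),\qquad z_{qsj}=\begin{cases}0,&q<s,\\ \tilde S_j/\tilde S_s,&s\le q<j,\\ -\tilde m_{sj}/\tilde S_s,&q\ge j.\end{cases}$$

The term $(s,j)$ compares the change from period $s$ to period $j$ between two groups: the clusters that cross over in between, and those still untreated at $j$. For $s=0$ it is a difference of means.

Each term is balanced and puts nonnegative weight on treated cells. Moreover,

$$w_q'Vw_q=\sup_v\{2w_q'v-\|v\|^2\}\le\sum_{s<j}c_{sj}z_{qsj}^2.$$

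Let $P=\sum_{s<j}c_{sj}\tilde m_{sj}\tilde S_j/\tilde S_s$. Averaging over $\tilde p$ gives

$$\sum_q\tilde p_qw_q'x_q=P,\qquad \sum_q\tilde p_qw_q'Vw_q\le P.$$

The precision is therefore at least $P$. Lemma 3, applied with $v=S_j$ and $m=m_{sj}$, gives $P\ge P_{IT}/1.57$. This proves (a).

### E.4 Lower bounds on the cost

For (b), let the errors form a random walk started at zero, with increment variances $1,\dots,1,\frac14$. Then (M) holds, with $c_{j-1,j}=1$ for $j<J$, $c_{J-1,J}=4$, and all other coefficients zero.

Allocate a share $\frac38$ to sequence $J-1$, and spread the rest equally over sequences $0,\dots,J-2$. This gives

$$P_{IT}\ge\frac{15}{16}+\frac58\Big(1-\frac5{8(J-1)}\Big)\longrightarrow\frac{25}{16}.$$

Now take $b=e_J/2$, $\tau_J^*=0$, $\tau^*_{J-1}=x_{J-1}$, and $\tau_q^*=x_q+b$ for $q\le J-2$. Every $\|\tau_q^*-b\|^2$ equals $1$. So $P_+\le1$ by Theorem 1(a), which proves (b).

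For (c), let $J=2$ and $0<t<1$. Take $\epsilon_2=Z$ and $\epsilon_1=tZ+t^2Z'$, with $Z$ and $Z'$ independent standard normal variables. Then

$$\|v\|^2=v_2^2+(v_1-tv_2)^2/t^4.$$

Equal allocation to sequences $0$ and $1$ gives $P_{IT}\ge1/(4t^4)$. The choices $b=0$, $\tau_0^*=(1,1/t)$, $\tau_1^*=(0,1)$ and $\tau_2^*=0$ give $P_+\le1+t^{-2}$. Let $t\downarrow0$. $\square$
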